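\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Cobdl}{{\mathcal Cob}^3_{\bullet/l}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title[Alternating Tangles Are Diagonal]{A Short Proof that Khovanov Complexes of Alternating Tangles Are Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Burgos-Soto extended Lee's theorem on alternating links by showing that the Khovanov complex of a non-split alternating tangle lies on one diagonal. We prove their theorem, with an explicit value for the diagonal, by a single induction: smooth a crossing that is as far as possible from the boundary. The same choice gives a short and separate proof of their theorem that alternating planar compositions preserve coherently diagonal complexes.
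\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The first computations \cite{Bar} of Khovanov's link homology \cite{Khov} suggested that for a non-split alternating link it occupies only two adjacent diagonals. Lee \cite{Lee} proved this. After the theory had been extended to tangles \cite{Bar1}, Bar-Natan and Burgos-Soto \cite{BB} found the local form of Lee's theorem.

Their statement uses the \emph{gravity orientation} of an alternating diagram, in which edges run out of overpasses and into underpasses. Every smoothing $\sigma$ of the diagram inherits this orientation, and so has a \emph{rotation number} $R(\sigma)$: close $\sigma$ in the standard way, and count the loops with sign $+1$ if counterclockwise and $-1$ if clockwise (see Section~\ref{sec:shading}). A complex is \emph{reduced} if its smoothings have no loops and no entry of its differential is invertible.

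\begin{definition}[\cite{BB}]\label{def:diagonal}
A complex is \emph{$C$-diagonal} if its homotopy type contains a reduced complex in which every term $\sigma\{q\}$ of homological degree $r$ satisfies
\begin{equation}\label{eq:diagonal}
2r-q-R(\sigma)=C.
\end{equation}
\end{definition}

Our tangles are diagrams in a disc with non-empty boundary, and \emph{non-split} means that the diagram is connected. Links are treated in Section~\ref{sec:Lee}. Write $n_\pm$ for the numbers of positive and negative crossings of $T$, and $R(T)$ for the rotation number of its all-$0$ smoothing. The main theorem of \cite{BB}, with the constant filled in, is the following.

\begin{theorem}\label{thm:main}
The Khovanov complex $\Kh(T)$ of a non-split alternating tangle $T$ is $C$-diagonal, with $C=-R(T)-n_+$.
\end{theorem}

In \cite{BB} this is deduced from a second theorem. It concerns \emph{coherently diagonal} complexes, those which stay diagonal under partial closure (Definition~\ref{def:coherent}).

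\begin{theorem}\label{thm:composition}
Placing coherently diagonal complexes in the inputs of an alternating planar diagram produces a coherently diagonal complex.
\end{theorem}

That deduction is the only earlier proof of Theorem~\ref{thm:main} known to us. It factors planar diagrams into unary and binary operators and follows all partial closures of a binary composition. It then introduces perturbed double complexes in order to simplify such a composition one column at a time.

Our proof of Theorem~\ref{thm:main} uses none of this, and does not pass through Theorem~\ref{thm:composition}. We weaken ``connected'' to ``every component of the diagram reaches the boundary'', and look at a crossing farthest from the boundary. Either both of its smoothings satisfy the weaker condition, or the crossing is a kink. A mapping cone handles the first case and the first Reidemeister move handles the second. The gradings match because the rotation number is an Euler characteristic.

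Several of these ideas are familiar for links. Induction on crossings with a checkerboard colouring and the skein exact sequence is Lee's method \cite{Lee}, later adapted by Manolescu and Ozsv\'ath \cite{MO}. Closest to our argument are the spanning tree models of Wehrli \cite{Weh} and of Champanerkar and Kofman \cite{CK}. Following Thistlethwaite \cite{Thi}, they smooth crossings as long as the diagram stays connected and then remove kinks. Rotation numbers in this setting are due to Burgos-Soto \cite{Bur}. Our proof of Theorem~\ref{thm:composition} borrows from \cite{BB} the step of absorbing curls into an input, and block triangular differentials were used for binary compositions in \cite{Bur2}. What we add is the class of diagrams on which the induction runs for tangles, and the choice of the crossing. The latter rests on the textbook observation that a vertex farthest from the root of a graph separates no other vertex from the root.

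The paper is arranged as follows. Section~\ref{sec:review} lists the standard facts that we quote. Sections~\ref{sec:shading} and~\ref{sec:diagonal} record elementary properties of rotation numbers and of diagonal complexes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Theorem1} and Theorem~\ref{thm:composition} in Section~\ref{sec:Theorem2}. Section~\ref{sec:Lee} recovers Lee's theorem. From \cite{BB} we assume definitions only, and we assume no result on the homology of alternating links.

\section{Background on the local Khovanov theory}\label{sec:review}

We work over any commutative ring, in the graded category $\Cobdl$ of smoothings and dotted cobordisms modulo local relations \cite[Section 11.2]{Bar1}. Complexes have finitely many terms, and all maps preserve degree. The complex $\Omega[a]\{b\}$ is $\Omega$ with homological degrees raised by $a$ and degree shifts raised by $b$. The cube of smoothings of $T$ gives a complex $\br{T}$, in which a smoothing $\sigma$ with $r$ $1$-smoothings appears as $\sigma\{r\}$ in homological degree $r$, and
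\begin{equation}\label{eq:normalization}
\Kh(T)=\br{T}[-n_-]\{n_+-2n_-\}.
\end{equation}

Call $\Omega$ an \emph{extension} of the complexes $A$ and $B$ if $\Omega^r=A^r\oplus B^r$ and its differential has the form $\left(\begin{smallmatrix}d_A&0\\ f&d_B\end{smallmatrix}\right)$. Let $T_0$ and $T_1$ be the two smoothings of $T$ at a crossing $x$. We need three facts.

\begin{enumerate}
\item[(F1)] $\br{T}$ is an extension of $\br{T_0}$ and $\br{T_1}[1]\{1\}$. These are two opposite faces of the cube.
\item[(F2)] If $x$ is the crossing of a kink, then
\[
\br{T}\simeq
\begin{cases}
\br{T_1}\{-1\}&\text{if the small loop appears in }T_0,\\
\br{T_0}[1]\{2\}&\text{if the small loop appears in }T_1.
\end{cases}
\]
This is the invariance of $\Kh$ under the first Reidemeister move \cite[Sections 4.3 and 6]{Bar1}, rewritten using \eqref{eq:normalization}.
\item[(F3)] If an entry of the differential is invertible, its source and target can be deleted without changing the homotopy type. The differential is modified, but the other terms are not. This is Gaussian elimination \cite[Lemma 4.2]{Bar2}.
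\end{enumerate}

\section{Shadings and rotation numbers}\label{sec:shading}

A \emph{shading} of a diagram is a checkerboard colouring of its regions. It orients each edge so that the shaded side is on the left. We say that a diagram is \emph{well shaded} if at every crossing the $0$-smoothing joins the two shaded corners. The $0$-smoothing turns right on entering along the understrand, so this says precisely that the shading induces the gravity orientation at every crossing.

A connected alternating diagram can be well shaded. Indeed, take either shading. At any one crossing the induced orientation agrees with gravity on all four edge ends or on none. By connectedness the same alternative holds at every crossing, and if necessary we exchange the colours. Smoothing a crossing of a well shaded diagram clearly leaves it well shaded.

The shading along the boundary of the disc extends uniquely over every smoothing and every cobordism, and orients them. So our complexes and homotopy equivalences automatically lie in the oriented category used in \cite{BB}.

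Let $S(T)$ be the closure of the union of the shaded regions of $T$. The standard closure of a smoothing $\sigma$ joins its endpoints along the shaded intervals of the boundary circle, so it is the oriented boundary of $S(\sigma)$. A component of $S(\sigma)$ with $h$ holes contributes one counterclockwise loop and $h$ clockwise loops, and has Euler characteristic $1-h$. Hence
\[
R(\sigma)=\chi(S(\sigma)).
\]
At a crossing of a well shaded diagram $T$, two shaded corners touch at a point. The $0$-smoothing thickens this point to a band, which preserves $\chi$. The $1$-smoothing splits it into two points, which raises $\chi$ by one. Therefore $R(T)=\chi(S(T))$, and
\begin{equation}\label{eq:R}
R(T_0)=R(T),\qquad R(T_1)=R(T)+1.
\end{equation}

\section{Diagonal complexes}\label{sec:diagonal}

\begin{lemma}\label{lem:extension}
\textup{(a)} If $\Omega$ is $C$-diagonal, then $\Omega[a]\{b\}$ is $(C+2a-b)$-diagonal.

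\textup{(b)} An extension of two $C$-diagonal complexes is $C$-diagonal.
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{eq:diagonal}. For (b), an extension of $A$ and $B$ is the mapping cone of a chain map $A[1]\to B$. Over any additive category, composing a chain map with homotopy equivalences does not change the homotopy type of its cone \cite[Section 11.2]{KS}. So we may assume that all terms of $A$ and $B$ are loopless and satisfy \eqref{eq:diagonal}. These are also the terms of the extension, and (F3) makes it reduced.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:Theorem1}

Regard a tangle diagram as a plane graph whose vertices are its crossings and endpoints. Call it \emph{grounded} if every connected component contains an endpoint. In particular, a grounded diagram has no crossingless loops.

\begin{proposition}\label{prop:main}
If $T$ is grounded and well shaded, then $\br{T}$ is $(-R(T))$-diagonal.
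\end{proposition}

\begin{proof}
We use induction on the number of crossings. If there are none, $\br{T}$ is the loopless smoothing $T$ with $r=q=0$, and \eqref{eq:diagonal} holds. Otherwise, let $x$ be a crossing whose graph distance from the set of endpoints is largest, and let $T_0,T_1$ be the smoothings at $x$.

\smallskip
\emph{Case 1: $T_0$ and $T_1$ are both grounded.} By induction, Lemma~\ref{lem:extension}(a) and \eqref{eq:R}, the complexes $\br{T_0}$ and $\br{T_1}[1]\{1\}$ are diagonal with constants
\begin{equation}\label{eq:constants}
-R(T_0)=-R(T)\qquad\text{and}\qquad -R(T_1)+1=-R(T).
\end{equation}
Now apply (F1) and Lemma~\ref{lem:extension}(b).

\smallskip
\emph{Case 2: some $T_i$ has a component $K$ with no endpoint.} We show that $x$ is a kink. A shortest path from any other crossing to the boundary avoids $x$, by the choice of $x$, and so it survives in $T_i$. Thus $K$ is a loop without crossings. Since $T$ is grounded, $K$ contains at least one of the two small arcs that replace $x$. It does not contain both, because a shortest path from $x$ to the boundary joins one of them to an endpoint. It follows that $K$ comes from a single edge of $T$ running from $x$ to itself, and that $K$ is the only component of $T_i$ with no endpoint. All the other components therefore lie outside $K$. So $K$ bounds an empty disc, and it is the small loop of a kink at $x$.

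The other smoothing $T_{1-i}$ is $T$ with this kink removed, so it is grounded. By (F2), $\br{T}$ is equivalent to $\br{T_0}[1]\{2\}$ if $i=1$, and to $\br{T_1}\{-1\}$ if $i=0$. By induction and Lemma~\ref{lem:extension}(a) it is diagonal, with constant $-R(T_0)$ or $-R(T_1)+1$ respectively. By \eqref{eq:constants}, both equal $-R(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A non-split alternating tangle is grounded and can be well shaded. By Proposition~\ref{prop:main} and \eqref{eq:normalization}, $\Kh(T)$ is diagonal with constant $-R(T)-2n_--(n_+-2n_-)=-R(T)-n_+$.
\end{proof}

\begin{example}
Let $T$ be a well shaded twist with two crossings whose bigon is shaded. Then $S(T)$ is a chain of three discs, so $R(T)=1$. Let $\sigma$ and $\tau$ be the loopless smoothings with one and with two shaded regions. At either crossing, $T_0$ is a single crossing, and $T_1$ is $\tau$ with a kink, so that $\br{T_1}\simeq\tau[1]\{2\}$. The proof gives
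\[
\br{T}\simeq\bigl(\sigma\longrightarrow\tau\{1\}\longrightarrow\tau\{3\}\bigr)
\]
in homological degrees $0,1,2$. Each term has $2r-q-R=-1$.
\end{example}

\section{Proof of Theorem \ref{thm:composition}}\label{sec:Theorem2}

We now run the same induction with input discs in place of crossings.

\subsection{Planar diagrams}
A planar arc diagram $D$ is a disc with $n\geq0$ input discs removed, carrying disjoint arcs and possibly loops. It acts on complexes in the manner of a tensor product. This action preserves homotopy equivalence, and
\begin{equation}\label{eq:local}
\br{D(T^1,\dots,T^n)}\cong D(\br{T^1},\dots,\br{T^n})
\end{equation}
for tangles $T^1,\dots,T^n$; see \cite[Section 5]{Bar1}. A \emph{curl} is an arc with both ends on the same input circle.

Let $|D|$ be the union of the arcs, loops and input circles. We call $D$ \emph{grounded} if every component of $|D|$ meets the outer circle. An \emph{alternating planar diagram} (type $\mathcal A$ in \cite{BB}) is one in which $|D|$ is connected and meets the outer circle, and the arcs are oriented alternately in and out around each boundary circle. Such a diagram is grounded. Its orientation comes from a shading, by the connectedness argument of Section~\ref{sec:shading}. In all compositions the shadings are required to match.

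If $D$ is shaded and has $2k_i>0$ endpoints on its $i$-th input circle, put
\[
R_D=\chi(S(D))-\sum_i k_i .
\]
A smoothing $\sigma$ is a diagram with no inputs, and $R_\sigma=R(\sigma)$. Inserting a diagram $E$ in the $i$-th input of $D$ glues $S(E)$ to $S(D)$ along $k_i$ intervals. So the resulting diagram $D\circ_iE$ satisfies
\begin{equation}\label{eq:additive}
R_{D\circ_iE}=R_D+R_E.
\end{equation}
In particular $R(D(\sigma_1,\dots,\sigma_n))=R_D+\sum_iR(\sigma_i)$, so $R_D$ is the associated rotation number of \cite{BB}.

\begin{definition}[\cite{BB}]\label{def:coherent}
A complex $\Omega$ is \emph{coherently $C$-diagonal} if $U(\Omega)$ is $(C-R_U)$-diagonal for every one-input alternating planar diagram $U$ that accepts it, the identity included.
\end{definition}

The stronger form of Theorem~\ref{thm:main} given in \cite{BB} is already at hand.

\begin{corollary}
In Theorem~\ref{thm:main}, $\Kh(T)$ is coherently $C$-diagonal.
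\end{corollary}

\begin{proof}
The tangle $U(T)$ is grounded and well shaded, and $R(U(T))=R(T)+R_U$. By \eqref{eq:local} and Proposition~\ref{prop:main}, $U(\br{T})$ is $(-R(T)-R_U)$-diagonal. Now shift as in \eqref{eq:normalization}.
\end{proof}

\subsection{Filling the farthest input}

\begin{proposition}\label{prop:composition}
Let $D$ be a grounded shaded planar arc diagram, and let $\Omega_i$ be coherently $C_i$-diagonal for $1\leq i\leq n$. Then $D(\Omega_1,\dots,\Omega_n)$ is $(\sum_iC_i-R_D)$-diagonal.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, $D$ is a loopless smoothing and the claim is clear. For $n>0$, consider the graph whose vertices are the boundary circles and whose edges are the arcs. Number the inputs so that the $n$-th is farthest from the outer circle. Every other input is then joined to the outer circle by a path that avoids the $n$-th.

Consequently, a region enclosed between the $n$-th input and one of its curls contains nothing but further curls of that input. Enlarge the $n$-th input disc so that it swallows these regions. This writes $D=D'\circ_nU$, where $U$ is a one-input alternating planar diagram, and $D'$ is grounded and has no curl at its $n$-th input. By hypothesis $U(\Omega_n)$ is equivalent to a complex $\Phi$ whose terms $\tau\{q\}$ are loopless and satisfy $2r-q-R(\tau)=C_n-R_U$. Thus
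\[
D(\Omega_1,\dots,\Omega_n)\simeq D'(\Omega_1,\dots,\Omega_{n-1},\Phi).
\]
Filtering by the homological degree $r$ of $\Phi$ exhibits the right side as an iterated extension of the complexes
\begin{equation}\label{eq:pieces}
(D'\circ_n\tau)(\Omega_1,\dots,\Omega_{n-1})[r]\{q\},
\end{equation}
one for each term of $\Phi$.

Each diagram $D'\circ_n\tau$ is grounded. Indeed, the remaining inputs keep their paths to the outer circle. Also, as $D'$ has no curl at its $n$-th input, every strand of $\tau$ continues to another input or to the outer circle. By induction and \eqref{eq:additive}, the complex \eqref{eq:pieces} is diagonal with constant
\[
\sum_{i<n}C_i-R_{D'}-R(\tau)+2r-q
=\sum_{i\leq n}C_i-R_{D'}-R_U
=\sum_{i\leq n}C_i-R_D.
\]
Lemma~\ref{lem:extension}(b) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:composition}]
Let $D$ and $U$ be alternating planar diagrams, where $U$ has one input, and let $\Omega_i$ be coherently $C_i$-diagonal. Every arc of $U$ ends on its input circle, so $|U\circ_1D|$ is connected, and it meets the outer circle. By Proposition~\ref{prop:composition} and \eqref{eq:additive}, $U(D(\Omega_1,\dots,\Omega_n))$ is diagonal with constant $\sum_iC_i-R_D-R_U$. Hence $D(\Omega_1,\dots,\Omega_n)$ is coherently $(\sum_iC_i-R_D)$-diagonal.
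\end{proof}

\section{Alternating links and Lee's theorem}\label{sec:Lee}

\begin{corollary}[Lee \cite{Lee}]
If $L$ is a connected alternating link diagram, there is an integer $m$ such that $\Kh(L)$ is homotopy equivalent to a complex whose terms in homological degree $r$ are copies of $\emptyset\{2r+m-1\}$ and $\emptyset\{2r+m+1\}$. In particular, the Khovanov homology of $L$ lies on two adjacent diagonals.
\end{corollary}

\begin{proof}
Cut an edge next to the unbounded region to obtain a connected alternating tangle $T$ with two endpoints. The only loopless smoothing with two endpoints is an arc, and its rotation number is $1$. By Theorem~\ref{thm:main}, $\Kh(T)$ is equivalent to a complex of arcs with $q=2r+m$, where $m=R(T)+n_+-1$. Rejoining the endpoints turns $\Kh(T)$ into $\Kh(L)$ and each arc into a circle. A circle is isomorphic to $\emptyset\{-1\}\oplus\emptyset\{1\}$ by \cite[Lemma 4.1]{Bar2}.
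\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:main} also bounds the size of the complex. In Case~1 the loopless smoothings of $T$ are those of $T_0$ together with those of $T_1$. In Case~2 they are those of $T_{1-i}$. So, before any use of (F3), the diagonal complex that we build has one term for each loopless vertex of the cube of $T$. This is the counterpart for tangles of the spanning tree models of \cite{Weh,CK}.
\end{remark}

\end{document}
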